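\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\def\gl{\mathfrak{gl}}
\def\ssl{\mathfrak{sl}}
\def\osp{\mathfrak{osp}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\G{\mathcal{G}}
\newcommand{\q}{\hat q}

\begin{document}
\begin{center}
{\Large\bf Oscillator chains in Wigner quantization:\\[2mm]
exact position distributions at arbitrary coupling\\[2mm]
in $\gl(1|n)$ and $\osp(1|2n)$ solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a chain of $n$ coupled harmonic oscillators, with periodic or fixed wall boundary conditions, as a Wigner Quantum System. Lievens, Stoilova and Van der Jeugt studied it in the ladder representations $V(p)$ of $\gl(1|n)$, below a critical coupling, and found closed position probabilities for $p\le2$. We determine the position distributions for every coupling and every unitary irreducible weight representation. All matrix elements of the spectral projections are coefficients of one product of $n$ minors. Above the critical coupling the state space is infinite-dimensional, but we prove that the position spectrum remains discrete, and we find it exactly. For ladder representations we obtain closed formulas for all $p$ and all basis states. Their limit for large quantum numbers differs from the classical distribution. The method also solves the position problem for the $\osp(1|2n)$ solutions, where the spectrum is absolutely continuous.
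\end{abstract}

\section{Introduction}

Chains of harmonic oscillators joined by springs are the basic model of lattice vibrations. When such a chain is treated as a Wigner Quantum System (WQS)~\cite{Wigner,Palev}, the canonical commutation relations are dropped, and one asks only that Hamilton's equations agree with the Heisenberg equations. The resulting conditions have solutions in terms of the Lie superalgebras $\gl(1|n)$ and $\osp(1|2n)$. In both, the energies can be read off from the weights. The harder problem is the distribution of the position $\q_r$ of the $r$th oscillator.

Lievens, Stoilova and Van der Jeugt introduced the $\gl(1|n)$ solution of the periodic chain in~\cite{LSV06}. In~\cite{LSV07} they found the eigenvalues of $\q_r$ in the finite-dimensional unitary representations, and a procedure for constructing eigenvectors. Our starting point is their paper~\cite{LSV08}, which treats periodic and fixed wall chains in the ladder representations $V(p)$. There the position probabilities are found in closed form for $p=1,2$, and numerically for larger $p$. The $\osp(1|2n)$ solutions are left as an open problem. Regniers and Van der Jeugt~\cite{RV09} later computed energy spectra for both superalgebras and general interaction matrices.

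For $\gl(1|n)$, all these spectral results require the coupling constant $c$ to lie below a critical value. That value tends to zero as $n$ grows, so any given $c>0$ is excluded for long chains. For larger $c$ the algebraic solution still exists~\cite{LSV06,RV09}, but belongs to a noncompact real form. The unitary modules of these forms have been classified, see~\cite{GV,GPRZ,Schmidt}. We know of no earlier analysis of the position operators of the chain in them.

The present paper removes the restrictions on $p$, on the representation and on the coupling. The main result, Theorem~\ref{main}, gives the spectral decomposition of $\q_r$ in every unitary irreducible representation of the $\gl(1|n)$ solution, for every $c>0$. Theorem~\ref{osp} does the same for $\osp(1|2n)$. Theorem~\ref{ladder} gives the ladder probabilities in closed form. We also prove the ordering of the position spectra along the fixed wall chain, which was observed numerically in~\cite{LSV08}.

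Two ideas are borrowed. The rotation of $\q_r$ into a single mode comes from~\cite{LSV07}. The expression of an extremal matrix coefficient by principal minors is classical~\cite{Zhel}, and coherent states with anticommuting parameters appear for $\osp(1|2n)$ in~\cite{BSB}.

Section~2 describes the solutions and their representations. In Section~3 we prove an inequality on which the strong coupling results depend. Section~4 contains the two general theorems. Section~5 treats the ladder representations and two limits, and Section~6 concludes.

\section{The two chains and their Lie superalgebra solutions}

\subsection{Periodic and fixed wall chains}

Let $n\ge2$ and $m,\omega,c>0$. The Hamiltonian is
\[
\hat H=\sum_{r=1}^n\Bigl(\frac{\hat p_r^2}{2m}+\frac{m\omega^2}{2}\q_r^2\Bigr)+\frac{cm}{2}\sum_r(\q_r-\q_{r+1})^2 .
\]
For the periodic chain the last sum runs over $1\le r\le n$, with $\q_{n+1}=\q_1$. For fixed walls it runs over $0\le r\le n$, with $\q_0=\q_{n+1}=0$. The normal modes are, respectively,
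\begin{align*}
\omega_j^2&=\omega^2+2c-2c\cos\frac{2\pi j}{n},& u_{rj}&=\frac{1}{\sqrt n}\,e^{2\pi i jr/n},\\
\omega_j^2&=\omega^2+2c-2c\cos\frac{\pi j}{n+1},& u_{rj}&=\sqrt{\frac2{n+1}}\,\sin\frac{\pi jr}{n+1}.
\end{align*}
We relabel the modes so that $\omega_1\le\cdots\le\omega_n$. By~\cite{LSV06,LSV08}, a WQS solution is given by operators $a_j^\pm=(a_j^\mp)^\dagger$ with
\begin{equation}\label{CC}
\hat H=\sum_{j=1}^n\frac{\hbar\omega_j}{2}\{a_j^-,a_j^+\},\qquad [\hat H,a_j^\pm]=\pm\hbar\omega_ja_j^\pm ,
\end{equation}
and the position operators are
\begin{equation}\label{q}
\q_r=\sum_{j=1}^n\sqrt{\frac{\hbar}{2m\omega_j}}\,\bigl(u_{rj}a_j^-+\bar u_{rj}a_j^+\bigr).
\end{equation}
Throughout, a \emph{unitary irreducible representation} is an irreducible module $V$ with $\dim V>1$, spanned by weight vectors, with a positive definite inner product for which the stated star condition holds. The state space is the completion of $V$.

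\subsection{The $\gl(1|n)$ solution at arbitrary coupling}

Let $e_{jk}$ ($0\le j,k\le n$) be the standard basis of $\gl(1|n)$, with odd elements $e_{j0},e_{0j}$ ($j\ge1$). The elements
\[
F_{jk}=\{e_{j0},e_{0k}\}=e_{jk}+\delta_{jk}e_{00}\qquad(1\le j,k\le n)
\]
satisfy the relations of $\gl(n)$. Put
\[
\beta=\frac1{n-1}\sum_{k=1}^n\omega_k,\qquad \beta_j=\beta-\omega_j,\qquad\text{so that}\quad\sum_{j=1}^n\beta_j=\beta .
\]
Let $d$ be the number of $j$ with $\beta_j\ge0$. Since $\beta>\omega_2$, we have $d\ge2$. Set $\eps_j=1$ for $0\le j\le d$ and $\eps_j=-1$ for $j>d$. With the star condition $e_{jk}^\dagger=\eps_j\eps_ke_{kj}$, a solution of~\eqref{CC} is~\cite{LSV06,RV09}
\begin{equation}\label{sol}
a_j^-=\sqrt{\frac{2|\beta_j|}{\omega_j}}\,e_{j0},\qquad a_j^+=\eps_j\sqrt{\frac{2|\beta_j|}{\omega_j}}\,e_{0j},\qquad \hat H=\hbar\sum_{j=1}^n\beta_jF_{jj}.
\end{equation}
We speak of \emph{weak coupling} if $d=n$, the case of~\cite{LSV08}, and of \emph{strong coupling} if $d<n$. For fixed $c$ and $n\to\infty$, $\beta$ tends to the mean of the frequency band. So every sufficiently long chain is strongly coupled.

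Let $V$ be a unitary irreducible representation. Its weight vectors are stationary states, and $\eps_jF_{jj}=\{e_{j0},e_{j0}^\dagger\}\ge0$. Choose $\beta_j'$ close to $\beta_j$ such that $\eps_j\beta_j'>0$ and
\[
\beta_0':=\beta_1'+\cdots+\beta_n'>\beta_1'>\cdots>\beta_n'.
\]
The joint eigenvalues $(t_j)$ of the $F_{jj}$ lie in a translate of $\mathbb Z^n$. Hence the eigenvalue $\sum|\beta_j'||t_j|$ of $\sum\beta_j'F_{jj}$ attains its minimum, on a unit weight vector $v$ say. As $e_{jk}$ shifts this eigenvalue by $\beta_j'-\beta_k'$, we have
\[
e_{jk}v=0\quad(j>k),\qquad F_{jj}v=h_jv,\qquad \eps_jh_j\ge0 .
\]
The $e_{jk}$ with $j<k$ generate $V$ from $v$ and do not lower the energy, so $v$ is a ground state. Since $\|e_{0j}v\|^2=|h_j|$ and $\dim V>1$, not all $h_j$ vanish. Unitarity for the $\mathfrak{su}(2)$ generated by $F_{k-1,k}$ and $F_{k,k-1}$ gives
\begin{equation}\label{int}
h_k-h_{k-1}\in\{0,1,2,\ldots\}\qquad(2\le k\le n,\ k\ne d+1).
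\end{equation}
Nothing else from the classification of these modules will be needed.

\subsection{Ladder representations at arbitrary coupling}

We use the oscillator construction of~\cite{BG}. Take $n$ bosons $b_j$ and a fermion $f$ commuting with them. Let $w(\theta;s)$ be the orthonormal states with occupation numbers $\theta\in\{0,1\}$ and $s_1,\ldots,s_n\ge0$. Put $(B_j^+,B_j^-)=(b_j^\dagger,b_j)$ for $j\le d$ and $(B_j^+,B_j^-)=(b_j,-b_j^\dagger)$ for $j>d$. Then $[B_j^-,B_k^+]=\delta_{jk}$, and
\[
e_{j0}=B_j^+f,\qquad e_{0j}=B_j^-f^\dagger,\qquad e_{jk}=B_j^+B_k^-,\qquad e_{00}=f^\dagger f
\]
satisfy the relations of $\gl(1|n)$ and the star condition.

Let $V(p)$ be the span of the $w(\theta;s)$ with $\theta+\sum_j\eps_js_j=p$. It is invariant. It is irreducible, because its basis vectors have distinct weights and are connected by the generators. For $d=n$ and $p\ge1$ it is the representation used in~\cite{LSV08}. For $d<n$ it is infinite-dimensional, and $p$ may be any integer. In both cases $h_1=0$, since $F_{11}=\theta+s_1$ vanishes on the lowest weight vector. The energy of $w(\theta;s)$ is
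\[
\hbar\sum_{j\le d}\beta_j(s_j+\theta)+\hbar\sum_{j>d}|\beta_j|(s_j+1-\theta).
\]

\subsection{The $\osp(1|2n)$ solution}

For every $c$, \eqref{CC} is also solved by paraboson operators~\cite{RV09}. They generate $\osp(1|2n)$, and can be realized~\cite{GP} inside $\gl(1|2n)$, with indices ordered as $n,\ldots,1,0,-1,\ldots,-n$, by
\begin{equation}\label{para}
a_j^+=\sqrt2\,(e_{j0}+e_{0,-j}),\qquad a_j^-=\sqrt2\,(e_{0j}-e_{-j,0}).
\end{equation}
The star condition is $(a_j^\pm)^\dagger=a_j^\mp$. For this solution we write
\[
F_{jk}=-\tfrac12\{a_j^-,a_k^+\}=e_{-j,-k}-e_{kj}.
\]
These elements again span $\gl(n)$. Now $F_{jj}\le0$ and $\hat H=-\hbar\sum\omega_jF_{jj}$.

Minimizing $-\sum\omega_j'F_{jj}$, for any $0<\omega_1'<\cdots<\omega_n'$, gives as before a ground state $v$ with $a_j^-v=0$, $F_{jk}v=0$ for $j>k$, and $F_{jj}v=h_jv$. Here~\eqref{int} holds for all $2\le k\le n$. Moreover $h_n<0$. Otherwise $a_n^+$ would annihilate $v$ and all $a_k^+v$ with $k<n$, since $F_{nn}$ vanishes on them. Then $2a_k^+v=[a_n^-,\{a_n^+,a_k^+\}]v=0$, and $\dim V=1$. The paraboson Fock space of order $p$~\cite{LSVpara} has $h_j=-p/2$ for all $j$.

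\section{On the length scale of the position operators}

In the $\gl(1|n)$ solution, the size of $\q_r$ is governed by
\begin{equation}\label{Lam}
\Lambda_r=\sum_{j=1}^n|u_{rj}|^2\frac{\beta_j}{\omega_j^2}.
\end{equation}
In the notation of~\cite{LSV08} this is $\gamma/n$ for the periodic chain and $2N_r^2/(n+1)$ for fixed walls. At strong coupling the terms of~\eqref{Lam} have both signs. Our proof that the spectrum is discrete requires the sum to be positive nevertheless.

\subsection{The periodic chain}

The sequences $\omega_j$ and $\omega_j^{-2}$ are oppositely ordered. Chebyshev's sum inequality gives
\[
\beta\sum_j\omega_j^{-2}>\frac1n\sum_j\omega_j\sum_j\omega_j^{-2}\ge\sum_j\omega_j^{-1},
\]
that is, $\Lambda_r>0$.

\subsection{The fixed wall chain}

Put $a=\omega^2+2c$ and $t=c/a<1/2$. Let $T$ be the adjacency matrix of the path with $n$ vertices, and $A=a(1-tT)$. Then $A$ has eigenvalues $\omega_j^2$, and
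\[
\Lambda_r=\beta(A^{-1})_{rr}-(A^{-1/2})_{rr}.
\]

We start with $r=1$. For $|y|\le1$,
\[
\tfrac12\bigl(\sqrt{1+y}+\sqrt{1-y}\bigr)\ge1-\tfrac18y^2-\tfrac3{16}y^4 .
\]
Indeed, the Taylor coefficients of $y^4,y^6,\ldots$ on the left are negative, and their absolute values add up to $7/8-1/\sqrt2<3/16$. The spectrum of $T$ is symmetric about $0$. Counting closed walks gives $\operatorname{tr}T^2\le2n$ and $\operatorname{tr}T^4\le6n$. Using $t^2\le1/4$, we find
\[
\frac{\beta}{\sqrt a}>\frac1n\operatorname{tr}\sqrt{1-tT}\ge1-\frac{t^2}4-\frac{9t^4}8\ge1-\frac{t^2}2-\frac{t^4}8\ge\sqrt{1-t^2}.
\]
For $y=(1,t,0,\ldots,0)^T$ the Cauchy--Schwarz inequality yields
\[
1\le(A^{-1})_{11}\,y^TAy=(A^{-1})_{11}\,a(1-t^2)<\beta^2(A^{-1})_{11}.
\]
Therefore $(A^{-1/2})_{11}\le\sqrt{(A^{-1})_{11}}<\beta(A^{-1})_{11}$, and $\Lambda_1>0$.

Next we compare neighbours. Let $G(s)=(A+s^2)^{-1}$, and define $\kappa=\kappa(s)>0$ by $2c\cosh\kappa=a+s^2$. By Cramer's rule,
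\[
G_{rr}=\frac{\sinh r\kappa\,\sinh(n+1-r)\kappa}{c\,\sinh\kappa\,\sinh(n+1)\kappa},
\]
and hence
\[
G_{r+1,r+1}-G_{rr}=\frac{\sinh(n-2r)\kappa}{c\,\sinh(n+1)\kappa}=\phi_r(s)\,G_{11},\qquad \phi_r(s)=\frac{\sinh(n-2r)\kappa}{\sinh n\kappa}.
\]
For $1\le r<n/2$ the function $\phi_r$ is positive. It decreases on $s\ge0$, because $x\coth x$ increases on $x>0$. Since $A^{-1/2}=\frac2\pi\int_0^\infty G(s)\,ds$,
\[
\Lambda_{r+1}-\Lambda_r=\beta\phi_r(0)G_{11}(0)-\frac2\pi\int_0^\infty\phi_r(s)G_{11}(s)\,ds\ \ge\ \phi_r(0)\Lambda_1>0 .
\]
Together with $\Lambda_r=\Lambda_{n+1-r}$, this proves:

\begin{prop}\label{pos}
For both chains, all $n\ge2$ and all $c>0$, every $\Lambda_r$ is positive. For fixed walls, $\Lambda_1<\Lambda_2<\cdots<\Lambda_{\lceil n/2\rceil}$.
\end{prop}

The second statement is a strict form of the ordering $N_1\le N_2\le\cdots$ observed in~\cite[Section~4.2]{LSV08}.

\section{On the spectral decomposition of the position operators}

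\subsection{Ground state expectation values}

Let $\mathfrak g$ be $\ssl(1|n)$ or $\osp(1|2n)$, in the matrix form of Section~2. It is the sum of its strictly upper triangular, diagonal and strictly lower triangular parts. The lower part annihilates $v$, the upper part is its adjoint, and the diagonal part is spanned by the $F_{jj}$.

Let $\mathcal R$ be the algebra of formal power series in finitely many commuting and anticommuting variables. The anticommuting variables also anticommute with the odd elements of $\mathfrak g$. The even elements of $\mathcal R\otimes\mathfrak g$ without constant term form a Lie algebra $\mathfrak L$. With matrix units $E_{ab}$, define
\[
\rho(t\,e_{ab})=tE_{ab}\quad(t,\ e_{ab}\text{ even}),\qquad
\rho(\xi e_{a0})=\xi E_{a0},\quad \rho(e_{0a}\xi)=\xi E_{0a}\quad(\xi\text{ odd},\ a\neq0).
\]
This is a homomorphism from $\mathfrak L$ to matrices over $\mathcal R$ with the ordinary commutator. The only bracket involving a sign is
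\[
[\eta e_{a0},e_{0b}\xi]=\eta\xi(e_{ab}+\delta_{ab}e_{00}),
\]
and the matrices satisfy the same identity.

For an $n\times n$ matrix $M$ with even entries, let $D_k(M)$ be the minor on the rows and columns $k,\ldots,n$. With $h_0=0$, put
\begin{equation}\label{Delta}
\Delta_h(M)=\prod_{k=1}^nD_k(M)^{h_k-h_{k-1}} .
\end{equation}
If $M$ has constant term $1$, the powers are defined by the binomial series.

Take $Z_1,\ldots,Z_l\in\mathfrak L$. Using the Campbell--Baker--Hausdorff formula and solving degree by degree, one finds strictly upper, diagonal and strictly lower $Z_+,Z_0,Z_-\in\mathfrak L$ with
\[
e^{Z_1}\cdots e^{Z_l}=e^{Z_+}e^{Z_0}e^{Z_-}.
\]
The same identity holds for the matrices $\rho(Z)$. Write $Z_0=\sum t_jF_{jj}$. The expectation value of the right side in $v$ is $e^{\sum h_jt_j}$. In the matrix identity, each lower right square block of the product is the product of the corresponding blocks of the three factors. So for the lower right $n\times n$ block, $D_k=e^{t_k+\cdots+t_n}$. This gives:

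\begin{lemm}\label{gauss}
If $M$ is the lower right $n\times n$ block of $e^{\rho(Z_1)}\cdots e^{\rho(Z_l)}$, then
$\la v,e^{Z_1}\cdots e^{Z_l}v\ra=\Delta_h(M)$.
\end{lemm}

\subsection{Position operators in the $\gl(1|n)$ solution}

Fix $r$. By Proposition~\ref{pos} we may define
\[
\gamma_j=\frac{u_{rj}}{\omega_j}\sqrt{\frac{|\beta_j|}{\Lambda_r}},\qquad \mu_j=\eps_j|\gamma_j|^2,\qquad W_k=\mu_k+\cdots+\mu_n,\qquad \nu=\sum_{j>d}|\mu_j| .
\]
Then $W_1=1$. With $\eps=\operatorname{diag}(\eps_1,\ldots,\eps_n)$, the matrix $P=\gamma\gamma^*\eps$ is an idempotent of rank one. From~\eqref{q} and~\eqref{sol},
\[
\q_r=\sqrt{\frac{\hbar\Lambda_r}{m}}\,Q,\qquad Q=\sum_j(\gamma_je_{j0}+\eps_j\bar\gamma_je_{0j}),\qquad N:=Q^2=\sum_{j,k}P_{jk}F_{jk}.
\]

We collect the stationary states in one series. Let $X$ be a strictly upper triangular matrix of commuting variables, and $\xi$ a column of $n$ anticommuting variables. Expand
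\begin{equation}\label{coh}
\exp\Bigl(\sum_je_{0j}\xi_j\Bigr)\exp\Bigl(\sum_{j<k}X_{jk}F_{jk}\Bigr)v=\sum_\alpha\psi_\alpha\,\zeta^\alpha ,
\end{equation}
where $\zeta^\alpha$ runs over the monomials in $X$ and $\xi$. The $\psi_\alpha$ are weight vectors, and they span $V$ by the Poincar\'e--Birkhoff--Witt theorem. Let a bar replace each variable by an independent conjugate variable and reverse products. The matrix elements of an operator $O$ are then the coefficients of
\[
\G[O]=\sum_{\alpha,\alpha'}\overline{\zeta^\alpha}\,\la\psi_\alpha,O\psi_{\alpha'}\ra\,\zeta^{\alpha'} .
\]

Let $\tau$ be a further commuting variable, and $z=e^\tau$. The adjoints of the exponents in~\eqref{coh} are $\sum\eta_je_{j0}$ and $\sum Y_{jk}F_{jk}$, where $\eta=\eps\bar\xi$ and $Y=\eps X^*\eps$. Thus $\G[e^{\tau N}]$ is the ground state expectation value of a product of five exponentials, with matrix
\[
\begin{pmatrix}1&0\\0&e^Y\end{pmatrix}
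\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}
\begin{pmatrix}z&0\\0&1+(z-1)P\end{pmatrix}
\begin{pmatrix}1&\xi^T\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\0&e^X\end{pmatrix}.
\]
Lemma~\ref{gauss} gives the formal identity
\begin{equation}\label{M}
\G[e^{\tau N}]=\Delta_h(M(z)),\qquad M(z)=e^Y\bigl(1+(z-1)P+z\,\eta\xi^T\bigr)e^X .
\end{equation}

We examine its dependence on $z$. As a series in the other variables, $D_k(M(z))$ has coefficients polynomial in $z$, and constant term $1+(z-1)W_k$. By~\eqref{int}, only the factors $k=1$ and $k=d+1$ of~\eqref{Delta} can fail to be polynomial. For $k=d+1$ the constant term is $1+\nu-\nu z$, which has no zero in $|z|\le1$. For $k=1$ we use $\det(1+(z-1)P)=z$ and $z(1+(z-1)P)^{-1}=z+(1-z)P$, which give
\[
D_1(M(z))=z\,\det\bigl(1+(z+(1-z)P)\,\eta\xi^T\bigr).
\]
So every coefficient in~\eqref{M} is $z^{h_1}$ times a function holomorphic in a disc $|z|<R$ with $R>1$. For each $\psi\in V$ there is therefore such a function $g(z)=\sum_kg_kz^k$ with
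\begin{equation}\label{mom}
\sum_{l\ge0}\frac{\tau^l}{l!}\la\psi,N^l\psi\ra=e^{h_1\tau}g(e^\tau).
\end{equation}

We now pass from series to operators. The series~\eqref{mom} converges near $\tau=0$, so $\|Q^l\psi\|^2\le C^{l+1}\,l!$ for some $C$. Hence $\psi$ is an analytic vector for $Q$ and for $N$. By Nelson's theorem~\cite{Nelson}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. We keep the names $Q$ and $N$ for the closures; they still satisfy $N=Q^2$.

The spectral measure $\mathsf m$ of $N$ in $\psi$ lives on $[0,\infty)$. By~\eqref{mom}, $\int e^{\tau t}\,d\mathsf m(t)=e^{h_1\tau}g(e^\tau)$ for small $|\tau|$, and by analyticity for all $\tau\le0$. Since $\sum|g_k|<\infty$, uniqueness of the Laplace transform gives
\begin{equation}\label{meas}
\mathsf m=\sum_{k\ge0}g_k\,\delta_{h_1+k}.
\end{equation}
As $V$ is dense, $N$ has pure point spectrum, contained in $h_1+\{0,1,2,\ldots\}$.

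At strong coupling all these values occur. Being unitary with weights bounded below, $V$ is an orthogonal sum of irreducible lowest weight $\gl(n)$ modules. By Harish-Chandra~\cite{HC}, such a unitary module integrates to a unitary representation of the universal cover of $SU(d,n-d)$. Since $\gamma^*\eps\gamma=1$, some $U\in SU(d,n-d)$ has first column $\gamma$, and then $P=UE_{11}U^{-1}$. So $N$ is unitarily equivalent to $F_{11}$.

Let $\varphi$ be a weight vector with $F_{11}$-eigenvalue $t>0$. As $F_{1n}^\dagger=-F_{n1}$ and $F_{nn}\le0$,
\[
\|F_{1n}\varphi\|^2=\|F_{n1}\varphi\|^2+\la\varphi,(F_{11}-F_{nn})\varphi\ra>0,
\]
so $t+1$ is an eigenvalue as well. If $h_1>0$, we start this induction from $v$. If $h_1=0$, we choose $j$ with $h_j\ne0$ and start from $e_{0j}v$, which has eigenvalue $1$.

Finally, the eigenvalues of $e_{00}$ differ by integers. Their parity defines a unitary involution that anticommutes with $Q$ and preserves each weight vector up to sign. So the spectrum of $Q$, and its distribution in a weight vector, are symmetric. Polarizing~\eqref{meas}, we arrive at the main result.

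\begin{theo}\label{main}
Consider either chain, with any $n\ge2$ and $c>0$, in any unitary irreducible representation $V$ of the $\gl(1|n)$ solution.
\begin{itemize}
\item[(a)] The operator $\q_r$ is essentially self-adjoint on $V$ and has pure point spectrum. Its eigenvalues are among
\[
\pm x_k=\pm\sqrt{\frac{\hbar\Lambda_r}{m}(h_1+k)},\qquad k=0,1,2,\ldots,
\]
and at strong coupling all of these occur.
\item[(b)] Let $\Pi_k$ be the projection on the eigenspace $\q_r^2=x_k^2$. With $M(z)$ as in~\eqref{M},
\[
\sum_{k\ge0}z^{h_1+k}\,\G[\Pi_k]=\prod_{l=1}^nD_l(M(z))^{h_l-h_{l-1}} .
\]
\item[(c)] In a unit vector $\psi\in V$, the probability of $\pm x_k\ne0$ is
\[
\tfrac12\la\psi,\Pi_k\psi\ra\pm\tfrac1{2x_k}\la\q_r\psi,\Pi_k\psi\ra ,
\]
and the second term vanishes for weight vectors. If $h_1=0$, the probability of $0$ is $\la\psi,\Pi_0\psi\ra$.
\end{itemize}
\end{theo}

At weak coupling, part (a) is contained in~\cite{LSV07}. As an illustration of (b), the constant term gives the ground state distribution in every representation:
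\begin{equation}\label{ground}
\sum_kz^k\la v,\Pi_kv\ra=\prod_{l=2}^n\bigl(1+(z-1)W_l\bigr)^{h_l-h_{l-1}} .
\end{equation}
At weak coupling, $k$ is thus a sum of independent binomial variables. The coefficient of $\bar\xi_j\xi_j$ gives the distribution in the excited state $e_{0j}v/\sqrt{|h_j|}$, when $h_j\ne0$. Its generating function is~\eqref{ground} multiplied by
\[
z\Bigl(1-\frac{(z-1)\mu_j}{h_j}\sum_{l=1}^j\frac{h_l-h_{l-1}}{1+(z-1)W_l}\Bigr).
\]

\subsection{Position operators in the $\osp(1|2n)$ solution}

In this subsection only, put
\[
\ell_r^2=\frac\hbar m\sum_j\frac{|u_{rj}|^2}{\omega_j},\qquad \gamma_j=\frac{u_{rj}}{\ell_r}\sqrt{\frac{\hbar}{m\omega_j}},\qquad W_k=\sum_{j\ge k}|\gamma_j|^2 .
\]
Then $W_1=1$ and $\q_r=\ell_rQ$, with $Q=\sum_j(\gamma_ja_j^-+\bar\gamma_ja_j^+)/\sqrt2$. We write matrices in blocks for the positive, zero and negative indices, and label the entries of a block by $|j|$. By~\eqref{para}, the element $Q^2=\frac12\{Q,Q\}$ of $\mathfrak g$ has the matrix
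\[
P=\begin{pmatrix}\bar\gamma\\0\\-\gamma\end{pmatrix}\begin{pmatrix}\gamma^T&0&\gamma^*\end{pmatrix},\qquad P^2=0 .
\]

Let $S$ be a symmetric matrix of commuting variables. We define $\G$ as before, with~\eqref{coh} replaced by
\[
\exp\Bigl(\frac1{\sqrt2}\sum_ja_j^+\xi_j+\frac12\sum_{j,k}S_{jk}a_j^+a_k^+\Bigr)\exp\Bigl(\sum_{j<k}X_{jk}F_{jk}\Bigr)v .
\]
The coefficients are again weight vectors that span $V$. Under $\rho$, the first exponent and its adjoint become
\[
\sum_j\xi_j(E_{0,-j}-E_{j0})+\sum_{j,k}S_{jk}E_{j,-k},\qquad
-\sum_j\bar\xi_j(E_{0j}+E_{-j,0})-\sum_{j,k}\bar S_{jk}E_{-j,k}.
\]
Put $K=S-\frac12\xi\xi^T$ and $K^*=\bar S-\frac12\bar\xi\bar\xi^T$. The exponential of the first matrix has last block column $(K;\ \xi^T;\ 1)$. That of the second has last block row $(-K^*,\ -\bar\xi,\ 1)$. Inserting $e^{-\tau P}=1-\tau P$ between them, Lemma~\ref{gauss} gives $\G[e^{-\tau Q^2}]=\Delta_h(\tilde M(\tau))$, where
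\begin{equation}\label{Mosp}
\tilde M(\tau)=e^{X^*}\Bigl(1-\bar\xi\xi^T-K^*K+\tau(\gamma+K^*\bar\gamma)(\gamma^*+\gamma^TK)\Bigr)e^X .
\end{equation}

The term with $\tau$ has rank one, so each $D_k$ is affine in $\tau$. With $z=1/(1+\tau)$, each $zD_k$ is then affine in $z$. Its constant term in the other variables is $W_k+(1-W_k)z$, which equals $1$ for $k=1$. The exponents in~\eqref{Delta} add up to $h_n<0$, and for $k\ge2$ they are nonnegative integers. Therefore
\[
\Delta_h(\tilde M)=z^{|h_n|}\prod_{k=1}^n(zD_k)^{h_k-h_{k-1}},
\]
and every coefficient is $z^{|h_n|}$ times a polynomial in $z$.

The argument following~\eqref{mom} applies again. This time $z^b=(1+\tau)^{-b}$ is the Laplace transform of the density $t^{b-1}e^{-t}/\Gamma(b)$, for $b>0$. The symmetry $Q\to-Q$ comes from the parity of $\sum_jF_{jj}$. Substituting $t=x^2$, we obtain:

\begin{theo}\label{osp}
In every unitary irreducible representation $V$ of $\osp(1|2n)$, $\q_r$ is essentially self-adjoint on $V$, with purely absolutely continuous spectrum $\mathbb R$. One has
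\[
\G[e^{-\tau\q_r^2/\ell_r^2}]=\Delta_h(\tilde M(\tau)),
\]
with $\tilde M$ as in~\eqref{Mosp}. For a unit weight vector, the resulting expectation value is a finite sum $\sum_{k\ge0}g_k(1+\tau)^{-|h_n|-k}$, and the probability density of $\q_r/\ell_r$ is
\[
\sum_kg_k\,\frac{|x|^{2|h_n|+2k-1}\,e^{-x^2}}{\Gamma(|h_n|+k)} .
\]
In the ground state, $\sum_kg_kz^k=\prod_{l=2}^n\bigl(W_l+(1-W_l)z\bigr)^{h_l-h_{l-1}}$.
\end{theo}

In the paraboson Fock space of order $p$, the generating function is simply $\det\tilde M(\tau)^{-p/2}$. The ground state density is $|x|^{p-1}e^{-x^2}/\Gamma(p/2)$, as for a single parabose oscillator~\cite{MSSM}. For $p=1$ this is the canonical Gaussian.

\section{Closed formulas and limit laws in the ladder representations}

We return to the notation of Section~4.2. In $V(p)$ the probabilities can be written down directly in the orthonormal basis. Put $C^\dagger=\sum_j\gamma_jB_j^+$. Then
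\[
[C,C^\dagger]=\sum_j\mu_j=1,\qquad N=f^\dagger f+C^\dagger C .
\]
By~\eqref{mom} the distribution of $N$ is determined by its moments. So it suffices to find the probability $R_k(s)$ that the boson $C$ has occupation number $k$ in the boson state $|s\ra$.

The Weyl operator $\mathcal D(\alpha)=e^{\alpha C^\dagger-\bar\alpha C}$ is a product of Weyl operators of the $b_j$, with parameters of modulus $|\alpha\gamma_j|$. We use two standard one-mode formulas~\cite{CG}, for Laguerre polynomials $L_k$ and density matrices $\varrho,\varrho'$:
\[
\la k|\mathcal D(\alpha)|k\ra=e^{-|\alpha|^2/2}L_k(|\alpha|^2),\qquad
\operatorname{tr}\varrho\varrho'=\int\operatorname{tr}(\varrho\mathcal D(\alpha))\operatorname{tr}(\varrho'\mathcal D(-\alpha))\,\frac{d^2\alpha}{\pi}.
\]
By the Stone--von Neumann theorem, the Fock space of $C$ is a tensor factor of that of the $b_j$. Let $\varrho$ be the reduction of $|s\ra$ to this factor. Since $\sum|\mu_j|=1+2\nu$, the first formula gives
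\[
\operatorname{tr}(\varrho\mathcal D(\alpha))=e^{-(1+2\nu)|\alpha|^2/2}\prod_jL_{s_j}(|\mu_j||\alpha|^2).
\]
The second, with $\varrho'=|k\ra\la k|$, then gives
\begin{equation}\label{R}
R_k(s)=\int_0^\infty e^{-(1+\nu)t}L_k(t)\prod_{j=1}^nL_{s_j}(|\mu_j|t)\,dt .
\end{equation}
The product in the integrand equals $\sum_l\sigma_l(-t)^l/l!$, where
\[
\sigma_l=\sum_{l_1+\cdots+l_n=l}\frac{l!}{l_1!\cdots l_n!}\prod_{j=1}^n\binom{s_j}{l_j}|\mu_j|^{l_j}.
\]
For $0\le z<1$ we insert $\sum_kz^kL_k(t)=e^{-tz/(1-z)}/(1-z)$. Termwise integration is justified by $|L_k(t)|\le e^{t/2}$, and yields
\begin{equation}\label{Rgen}
\sum_kR_k(s)z^k=\sum_{l=0}^{s_1+\cdots+s_n}\frac{\sigma_l\,(z-1)^l}{(1+\nu-\nu z)^{l+1}} .
\end{equation}
We have shown:

\begin{theo}\label{ladder}
For both chains, every $c>0$ and every $p$, the position probabilities in $w(\theta;s)$ are
\[
\operatorname{Prob}(\q_r=0)=(1-\theta)R_0(s),\qquad \operatorname{Prob}(\q_r=\pm x_k)=\tfrac12R_{k-\theta}(s)\quad(k\ge1),
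\]
with $R_k(s)$ given by~\eqref{R} or~\eqref{Rgen}. At weak coupling,
\[
R_k(s)=\sum_{l=k}^{p-\theta}(-1)^{l-k}\binom lk\sigma_l .
\]
\end{theo}

Integrals of type~\eqref{R} are familiar as linearization coefficients~\cite{Koo}, and sums of the last type occur in linear optics, see~\cite{Liu}.

Our label $k$ is $p-K$ in~\cite{LSV08}. As a check, take weak coupling, $p=2$, $\theta=0$ and $s_i=s_j=1$. Then
\[
R_0=1-\mu_i-\mu_j+2\mu_i\mu_j,\qquad R_1=\mu_i+\mu_j-4\mu_i\mu_j,\qquad R_2=2\mu_i\mu_j,
\]
in agreement with~\cite[Section~5]{LSV08}.

For the weak coupling ground state, $R_k=\binom pk\mu_n^k(1-\mu_n)^{p-k}$. Comparing consecutive terms shows that the origin is a most probable position exactly when $(p+2)\mu_n\le2$. So if $\mu_n>0$, the central peak seen in the plots of~\cite{LSV08} disappears for large $p$.

Let us now consider large quantum numbers. Fix $n$ and $c$, and take states with $s_j/L\to\lambda_j$ as $L\to\infty$. The energy of mode $j$, divided by $L$, tends to $\mathcal E_j=\hbar|\beta_j|\lambda_j$. Let $\varphi_j$ be independent uniform angles, and $Z=\sum_j\sqrt{|\mu_j|\lambda_j}\,e^{i\varphi_j}$. By the multinomial theorem,
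\[
\sigma_l\le\Bigl(\sum_j|\mu_j|s_j\Bigr)^l,\qquad
\frac{\sigma_l}{L^l}\to l!\sum_{l_1+\cdots+l_n=l}\prod_j\frac{(|\mu_j|\lambda_j)^{l_j}}{l_j!^2}=\frac{\mathbb E|Z|^{2l}}{l!}.
\]
Put $z=e^{-\tau/L}$ in~\eqref{Rgen}. For all small $\tau>0$, dominated convergence gives the limit $\mathbb E\,e^{-\tau|Z|^2}$. A Laplace transform is determined by its values on an interval, so $N/L\to|Z|^2$ in distribution. In terms of $\q_r$ this reads:

\begin{prop}\label{limit}
In this limit $\q_r/\sqrt L$ converges in distribution to $\pm|\mathcal A|/\sqrt2$, with an independent fair sign, where
\[
\mathcal A=\sum_j\frac{|u_{rj}|}{\omega_j}\sqrt{\frac{2\mathcal E_j}{m}}\,e^{i\varphi_j}.
\]
\end{prop}

A classical chain with mode energies $\mathcal E_j$ and random phases has position $\operatorname{Re}\mathcal A$. The WQS thus follows the envelope of the classical motion. The two laws have the same variance, but their fourth moments are $\frac14\mathbb E|\mathcal A|^4$ and $\frac38\mathbb E|\mathcal A|^4$. They differ unless $\mathcal A=0$.

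We can also let $n\to\infty$ at fixed $c$, which is impossible at weak coupling. Take the periodic chain. Then $\Lambda_r$ converges as a Riemann sum, and the limit is positive by the strict integral form of Chebyshev's inequality. Hence $\mu_j=O(1/n)$, and $\nu$ has a limit $\nu_\infty>0$.

Suppose that the $s_j$ are uniformly bounded and that $\sum|\mu_j|s_j\to\lambda$. Then $\sigma_l\to\lambda^l$: the bound above has this limit, and so does the sum of the terms with all $l_j\le1$. For $z$ close to $1$, \eqref{Rgen} therefore tends to $1/(1+(\nu_\infty+\lambda)(1-z))$. Consequently
\[
R_k(s)\to\frac{(\nu_\infty+\lambda)^k}{(1+\nu_\infty+\lambda)^{k+1}} .
\]
Since $k$ is proportional to $x_k^2$, the nonzero positions carry Gaussian weights on a set that stays discrete. The mechanism is that of the quantum central limit theorem~\cite{CH}.

\section{Conclusions}

We have determined the position distributions of the periodic and fixed wall chains for all couplings, in all unitary irreducible representations of the two Lie superalgebra solutions. In both cases they come from the product of minors~\eqref{Delta}. For $\gl(1|n)$, the critical coupling ends the finite-dimensionality of the state space, but not the discreteness of position. For $\osp(1|2n)$, position is always continuous.

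In a general representation our formulas refer to a spanning set of stationary states that need not be orthogonal. Its Gram matrix is the same formula at $z=1$. In the ladder representations the formulas are closed expressions in an orthonormal basis. They show that for large quantum numbers the position distribution has the classical variance, but only two thirds of the classical fourth moment.

We have not treated the momentum operators. For these, $\Lambda_r$ is replaced by $\sum_j|u_{rj}|^2\beta_j$, whose sign for fixed walls is not covered by Proposition~\ref{pos}.

\begin{thebibliography}{99}
\bibitem{Wigner} E.P.~Wigner, Phys. Rev. {\bf 77} (1950), 711.
\bibitem{Palev} T.D.~Palev, J. Math. Phys. {\bf 23} (1982), 1778.
\bibitem{LSV06} S.~Lievens, N.I.~Stoilova and J.~Van der Jeugt, Harmonic oscillators coupled by springs: discrete solutions as a Wigner Quantum System, arXiv:hep-th/0606192.
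\bibitem{LSV07} S.~Lievens, N.I.~Stoilova and J.~Van der Jeugt, On the eigenvalue problem for arbitrary odd elements of the Lie superalgebra $\gl(1|n)$ and applications, arXiv:math-ph/0701013.
\bibitem{LSV08} S.~Lievens, N.I.~Stoilova and J.~Van der Jeugt, Harmonic oscillator chains as Wigner Quantum Systems: periodic and fixed wall boundary conditions in $\gl(1|n)$ solutions, arXiv:0709.0180.
\bibitem{RV09} G.~Regniers and J.~Van der Jeugt, SIGMA {\bf 5} (2009), 106; arXiv:0909.3697.
\bibitem{GV} M.~G\"unaydin and D.~Volin, arXiv:1712.01811.
\bibitem{GPRZ} M.D.~Gould, A.~Pulemotov, J.~Rasmussen and Y.~Zhang, arXiv:2603.28094.
\bibitem{Schmidt} S.~Schmidt, arXiv:2603.21929.
\bibitem{Zhel} D.P.~\v Zelobenko, {\em Compact Lie Groups and Their Representations}, Amer. Math. Soc., 1973.
\bibitem{BSB} A.B.~Balantekin, H.A.~Schmitt and B.R.~Barrett, J. Math. Phys. {\bf 29} (1988), 1634.
\bibitem{BG} I.~Bars and M.~G\"unaydin, Commun. Math. Phys. {\bf 91} (1983), 31.
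\bibitem{GP} A.Ch.~Ganchev and T.D.~Palev, J. Math. Phys. {\bf 21} (1980), 797.
\bibitem{LSVpara} S.~Lievens, N.I.~Stoilova and J.~Van der Jeugt, arXiv:0706.4196.
\bibitem{Nelson} E.~Nelson, Ann. of Math. {\bf 70} (1959), 572.
\bibitem{HC} Harish-Chandra, Trans. Amer. Math. Soc. {\bf 75} (1953), 185; Amer. J. Math. {\bf 77} (1955), 743.
\bibitem{MSSM} N.~Mukunda, E.C.G.~Sudarshan, J.K.~Sharma and C.L.~Mehta, J. Math. Phys. {\bf 21} (1980), 2386.
\bibitem{CG} K.E.~Cahill and R.J.~Glauber, Phys. Rev. {\bf 177} (1969), 1857.
\bibitem{Koo} T.H.~Koornwinder, J. London Math. Soc. (2) {\bf 18} (1978), 101.
\bibitem{Liu} J.~Liu, arXiv:2603.02272.
\bibitem{CH} C.D.~Cushen and R.L.~Hudson, J. Appl. Probab. {\bf 8} (1971), 454.
\end{thebibliography}

\end{document}
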